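# Cavity selection and stripe order in the $p$-orbital self-organization of ultracold bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A three-band calculation recently predicted that bosons in two orthogonal cavities under a blue-detuned pump occupy the $p_x$ and $p_y$ orbitals equally when the cavities are identical, and that the two orders coexist over a broad range of detunings. We treat this system analytically, with coherent cavity fields, photon loss and all Bloch bands. In a deep lattice the symmetric state is unstable at every loss rate, and zero-point motion selects a stripe state in which one cavity stays dark. This holds for an ideal condensate and, up to unit filling, for short-range repulsion of any strength. The coexistence region collapses onto the curves $\Delta_1=\Delta_2$ and $\Delta_1\Delta_2=\kappa^2$. The first carries a bistable strip, and the second can carry a loss-induced coexistence phase. For the ideal condensate at any depth we obtain an exact selection criterion at threshold and prove that, at negative detuning, light in one cavity suppresses the other.

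## I. Introduction

A pumped quantum gas in a cavity orders spontaneously and scatters light superradiantly [1,2]. With two cavities, two such orders can exclude each other, coexist, or combine into an approximate $U(1)$ order [3,4]. For a red-detuned pump, Landau theories relate the outcome to scattering between the cavities, which favors coexistence [4–6].

A blue-detuned pump holds the atoms near the field nodes, so ordering proceeds through orbitals of odd parity [7]. Related work treats tweezer-trapped atoms at the nodes of one cavity [8] and a higher-band condensate in one cavity [9]. Tan, Zhang, Yuan and Li [10] considered two orthogonal cavities. They solved an $s,p_x,p_y$ Hubbard model numerically by bosonic dynamical mean-field theory, and reported a symmetric $p_x+p_y$ phase for equal detunings and competition for unequal ones. Their model omits the $s$–$d_{xy}$ matrix element of the inter-cavity scattering. By separability, this element equals the $p_x$–$p_y$ element that is kept.

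Here we return to the untruncated Hamiltonian of Ref. [10] and test its steady states for stability. We derive the deep-lattice phase diagram in closed form, confirm the competition, and find that the symmetric phase gives way to stripes. Two ideas are borrowed. Intensity clamping and self- and cross-saturation come from laser theory [11]. Selection by zero-point energy is order by disorder [12], recently also found in a Rabi ring [13].

Section II defines the model. Section III gives the results for equal and unequal detunings and the resulting orbital order. Section IV concludes, and the Appendix contains the proofs.

## II. Model and Method

We set $\hbar=k=1$ and place $N$ bosons in a square lattice of depth $V_0$ with $L\times L$ sites, $L$ even, and periodic boundaries. As in Ref. [10], $V_p$ is the pump strength, $U_0>0$ the light shift per photon, $E_r$ the recoil energy and $\kappa>0$ the decay rate. The cavities have detunings $\Delta_j$ and coherent amplitudes $\alpha_j$. Define

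$$\epsilon^2=\frac{E_r}{V_0},\quad P^2=\frac{V_p}{4V_0},\quad b_j=\sqrt{\frac{U_0}{V_0}}\,\alpha_j,\quad \zeta_j=\delta_j+i\gamma=\frac{\Delta_j+i\kappa}{NU_0}.$$

With $\mathbf s=(\sin x,\sin y)$, the atomic Hamiltonian is, up to a constant,

$$\frac H{V_0}=\sum_n h(\mathbf r_n)+\sum_{n<m}w(\mathbf r_n-\mathbf r_m),\qquad h=-\epsilon^2\nabla^2+|\mathbf s|^2+|P+\mathbf b\cdot\mathbf s|^2. \tag{1}$$

In the time unit $1/NU_0$ the fields obey

$$i\dot b_j=\langle s_j(P+\mathbf b\cdot\mathbf s)\rangle-\zeta_jb_j, \tag{2}$$

where the average is per atom in the ground state of $H$. The fixed points of Eq. (2) are the all-band version of the steady states of Ref. [10]. Stability refers to this equation unless stated otherwise.

A deep lattice means $\epsilon\to0$ at fixed $\gamma$, $\delta_j$ and $P<2$. We consider two gases:

- **Ideal:** $w=0$, at any filling.
- **Interacting:** $N\le L^2$, and $w\ge0$ is radial and bounded, with a fixed range below $\pi-2\arcsin(P/2)$. Its strength is arbitrary and may depend on $\epsilon$.

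Appendix A shows that the two gases give the same Eq. (2) up to $O(\epsilon^\infty)$, uniformly in $N$, $L$ and the interaction strength. For the interacting gas, the steady states listed below are therefore located to this accuracy, and each stable one stands for a trapping region of this size.

The potential in $h$ is quadratic in $\mathbf s$:

$$e_{\rm cl}+(\mathbf s-\boldsymbol\sigma)^TA(\mathbf s-\boldsymbol\sigma),\qquad A=1+\mathrm{Re}(\mathbf b\mathbf b^\dagger),\qquad \boldsymbol\sigma=-PA^{-1}\mathrm{Re}\,\mathbf b. \tag{3}$$

The lowest eigenvalue of $h$ is

$$e(\mathbf b)=e_{\rm cl}+\epsilon\Phi+O(\epsilon^2),\qquad \Phi=(T+2\sqrt D)^{1/2}, \tag{4}$$

where $T=\mathrm{tr}\,KA$, $D=\det KA$ and $K=\mathrm{diag}(1-\sigma_1^2,1-\sigma_2^2)$. At $\epsilon=0$, Eq. (2) becomes

$$i\dot b_j=\sigma_j\mathcal E-\zeta_jb_j,\qquad \sigma_j=-\mathrm{Re}(b_j^*\mathcal E),\qquad \mathcal E=P+\mathbf b\cdot\boldsymbol\sigma. \tag{5}$$

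A steady state has $b_j=\sigma_j\mathcal E/\zeta_j$. Substituting this into the second relation gives

$$\sigma_j\Big(1-\frac{|\mathcal E|^2}{I_j}\Big)=0,\qquad I_j=|\delta_j|+\frac{\gamma^2}{|\delta_j|}\quad(\delta_j<0). \tag{6}$$

For $\delta_j\ge0$ only $\sigma_j=0$ is possible, and we set $I_j=\infty$.

Each lit cavity thus clamps the intensity at the atoms to its own threshold $I_j$. Both can be lit only if $I_1=I_2\equiv I$, that is, if

$$\Delta_1=\Delta_2\qquad\text{or}\qquad\Delta_1\Delta_2=\kappa^2. \tag{7}$$

There, for $P^2>I$, the steady states form a closed curve $\boldsymbol\sigma=\rho(\theta)(\cos\theta,\sin\theta)$, and the zero-point term $\epsilon\Phi$ selects among them. We write $\tau_j=\gamma/|\delta_j|$.

## III. Results

### A. Stripe self-organization for $\Delta_1=\Delta_2$

For equal detunings the curve is a circle, with

$$\rho^2=\sqrt{|\delta|P^2-\gamma^2}-|\delta|,\qquad \tan^2\theta=|\alpha_2/\alpha_1|^2 .$$

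**Result 1.** *Let $\Delta_1=\Delta_2<0$ and $I<P^2<4$. For either gas and small $\epsilon$, the steady states are the unstable normal state, four unstable states with $\alpha_1=\pm\alpha_2$, and four stable states with one dark cavity. Trajectories near the circle are attracted to within $O(\epsilon)$ of it and then obey*

$$\dot\theta=-\epsilon\,\Gamma(\theta)\sin4\theta+O(\epsilon^2),\qquad \Gamma=\frac{\rho^2}{16\tau\Phi}\left[2+\frac{I\,(1+\rho^2/|\delta|)}{\sqrt D}\right]>0. \tag{8}$$

The classical potential is invariant under joint rotations of $\mathbf b$ and $\mathbf s$. The kinetic energy breaks this symmetry through $K$, and the zero-point energy is largest at $\theta=\pi/4$. Losses prevent us from simply minimizing an energy, but Eq. (8) shows that they never reverse the selection.

For the ideal gas, the instability of the symmetric state also survives the inclusion of atomic inertia (Appendix C).

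Near threshold we can decide the question at any depth. We now measure energies in $E_r$. Let $\psi$ be the normalized $2\pi$-periodic ground state of $-\partial_x^2+V_0s^2$, with $s=\sin x$, and let $R$ be its reduced resolvent. Let $\omega_m$ be the excitation energies, and set $W_m=|\langle m|s|\psi\rangle|^2$. Define

$$B=\langle\psi,s^2\psi\rangle,\qquad F=Rs\psi,\qquad \chi=\langle s\psi,F\rangle,\qquad \chi_2=\sum_{m,n}\frac{W_mW_n}{\omega_m+\omega_n}.$$

With $F_1=(s^2-B)\psi$ and $F_2=sF-\chi\psi$, also define

$$\begin{aligned}
a_0&=\langle F_1,RF_1\rangle,\\
a_1&=\langle F,(s^2-B)F\rangle+2\langle F_1,RF_2\rangle,\\
a_2&=\chi\langle F,F\rangle-\langle F_2,RF_2\rangle .
\end{aligned}$$

**Result 2.** *For the ideal gas at any depth, let $\tilde\delta=\delta-B<0$ and $\varphi=\arctan(\gamma/|\tilde\delta|)$. The threshold is $V_c=(\tilde\delta^2+\gamma^2)/(|\tilde\delta|\chi)$. The self- and cross-saturation coefficients are*

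$$\begin{aligned}
g_s&=(a_1V_c+a_2V_c^2)\cos^4\varphi-a_0\cos2\varphi,\\
g_c&=4\chi^2V_c\cos^4\varphi-2\chi_2\cos2\varphi .
\end{aligned}\tag{9}$$

*If $g_c>g_s>0$, then just above threshold the single-cavity states are stable and the symmetric states are unstable. If $g_s>|g_c|$, the reverse holds.*

Figure 2 of Ref. [10] uses $V_0=5E_r$, $NU_0=150E_r$, $\kappa=40E_r$ and $\Delta_j=0$. For these values the short Fourier series of Appendix D give

$$V_c\simeq5.7E_r,\qquad g_s\simeq0.039,\qquad g_c>0.046 .$$

The ideal gas therefore selects one cavity at these parameters too. Since $a_2>0$ at this depth, the symmetric state becomes stable at large enough negative detuning.

Half of the term $4\chi^2$ in $g_c$ comes from the $s$–$d_{xy}$ matrix element. Removing that half reverses the inequality $g_c>g_s$, which suggests why the three-band model gives a symmetric phase.

### B. Competition and coexistence for $\Delta_1\ne\Delta_2$

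**Result 3.** *The following holds for either gas in a deep lattice.*

*(a) Let $I_1\neq I_2$ and $P^2\neq I_1,I_2$. No steady state has both cavities lit. For $P^2<\min I_j$ the normal state is stable. Otherwise the only stable steady states are the two in which the cavity with the smaller $I_j$ is lit.*

*(b) Let the detunings lie within $O(\epsilon)$ of a point of the curves (7) with $I<P^2$, and fix $\xi=(I_2-I_1)/(\epsilon I)$. Near the closed curve of classical steady states,*

$$M(\theta)\dot\theta=-\epsilon\,\sigma_1\sigma_2\,[\xi+\Lambda(\theta)]+O(\epsilon^2), \tag{10}$$

*where $M>0$ and $\Lambda$ are given by Eqs. (B4) and (C3).*

*(c) On $\Delta_1=\Delta_2$ we have $\Lambda(0)>0$. Both single-cavity phases are stable for $|\xi|<\Lambda(0)$, and only the one with the lower threshold is stable for $|\xi|>\Lambda(0)$. In neither case is a two-cavity state stable.*

*(d) On $\Delta_1\Delta_2=\kappa^2$,*

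$$S\equiv\Lambda(\pi/2)-\Lambda(0)=-\frac12\sum_{j}(\mu_j-1)\left(1+\frac{1-\tau_j^2}{I\mu_j}\right), \tag{11}$$

*where*

$$\mu_j^2=\frac{1+\rho_j^2/|\delta_j|}{1-\rho_j^2},\qquad \rho_j^2=\sqrt{|\delta_j|P^2-\gamma^2}-|\delta_j| .$$

*If $S>0$, both single-cavity phases are unstable in the strip $-\Lambda(\pi/2)<\xi<-\Lambda(0)$, and the system is trapped with both cavities lit. If $S<0$, the strip between the same two boundaries is bistable.*

Switching from $p_x$ to $p_y$ order across the diagonal is thus discontinuous and hysteretic.

The hyperbola exists only because of photon loss. Close to threshold, $\rho_j^2\simeq(P^2-I)/2$, and Eq. (11) becomes

$$S\simeq\frac{P^2-I}{8I^2}\left[\tau_1^4+\tau_2^4-2(1+I)^2\right]. \tag{12}$$

For example, take the ratio $\gamma=4/15$ of Ref. [10] with $\Delta_1=-\kappa/2$ and $\Delta_2=-2\kappa$. Then $I=2/3$, and $S>0$ just above threshold. In this coexistence phase the two fields differ in phase by $\arctan\tau_1-\arctan\tau_2$ modulo $\pi$, which is about $37^\circ$ in the example.

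The suppression observed numerically in Ref. [10] can be proved without any expansion.

**Result 4.** *Consider the ideal gas at any depth and pump strength, in a steady state with only cavity 1 lit and $\Delta_1\le0$. The range of $\Delta_2$ in which cavity 2 becomes superradiant is empty or lies strictly inside its range in the normal state. The endpoints are*

$$\delta_2=B-\tfrac12(G_++G_-)\pm\sqrt{\tfrac14(G_+-G_-)^2-\gamma^2}, \tag{13}$$

*where $G_\pm$ are the eigenvalues of the matrix in Eq. (D3).*

### C. Orbital-density waves in the selected phases

For every $\mathbf b$, the Hamiltonian is invariant under reflection in the midline between any two adjacent rows or columns of sites. Its nondegenerate ground state shares these symmetries, so the filling is uniform. The $s$–$p_x$, $s$–$p_y$ and $p_x$–$p_y$ coherences, which are odd in $x$, in $y$, and in both, alternate as $(-1)^{i_x}$, $(-1)^{i_y}$ and $(-1)^{i_x+i_y}$. These are the patterns of Ref. [10], and they hold at any interaction and filling.

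If $\alpha_2=0$, reflection in $y$ about each site is also a symmetry, and the last two coherences vanish. The selected phase is a stripe with orbital order at $(\pi,0)$ only, or its rotated partner. The absence of peaks at $(0,\pi)$ and $(\pi,\pi)$ distinguishes it from the symmetric phase.

In a deep lattice the atoms are displaced by $(-1)^{i_x}\arcsin\sigma_1$, while their width is of order $\sqrt\epsilon$. At fixed distance above threshold, the weight in the lowest three bands therefore tends to zero.

## IV. Conclusions

With all bands retained, two identical blue-detuned cavities in a deep lattice do not share the scattered light. Intensity clamping confines coexistence to the neighborhood of two curves in the detuning plane. Zero-point motion then makes the diagonal bistable and can stabilize coexistence along the hyperbola. A dark cavity, hysteresis and the relative phase of the two fields are all visible in the output light.

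The analysis has three limits.

- At $V_0=5E_r$ our results concern the ideal gas, and we do not locate the superfluid–Mott boundary.
- Above unit filling we have only a first-order estimate. An on-site repulsion adds a positive multiple of $D^{1/4}$ to $\Phi$, which reinforces the selection in Eq. (8).
- Stability under Eq. (2) does not exclude cavity heating or oscillatory instabilities of the atomic motion [14,15].

## V. Appendix

### A. Atomic response in a deep lattice

Equation (2) gives $d|\mathbf b|^2/dt\le-2\gamma|\mathbf b|^2+2\sqrt2P|\mathbf b|$. It therefore suffices to consider the invariant ball $|\mathbf b|\le2P/\gamma$, which contains all steady states.

Put $X=\boldsymbol\sigma\cdot\mathrm{Re}\,\mathbf b$. Then $|\boldsymbol\sigma|^2+X^2\le\boldsymbol\sigma^TA\boldsymbol\sigma=-PX$, so $|\boldsymbol\sigma|\le P/2<1$. Each cell, a translate of $[-\pi/2,\pi/2]^2$, thus contains one nondegenerate minimum. The harmonic potential there has matrix $K^{1/2}AK^{1/2}$, and the trace of its square root is $\Phi$.

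The positive ground state of $h$ is even under reflection in the cell faces. Hence $e$ is the lowest Neumann eigenvalue of a single cell.

We use the following standard result [16]. For $-\epsilon^2\nabla^2+V$ with $V$ smooth and nondegenerate minima, the low eigenvalues have asymptotic expansions to all orders that begin with the harmonic values. The eigenfunctions are $O(\epsilon^\infty)$ away from the minima. The construction is uniform over our compact set of $\mathbf b$. This gives Eq. (4) and a gap of at least $c\epsilon$ in the cell, for some $c>0$.

The expansion can be differentiated in $\mathbf b$. Because of the gap, $e$ is analytic and bounded in complex neighborhoods of radius proportional to $\epsilon$, so its $m$th derivatives are $O(\epsilon^{-m})$. Interpolating between this bound and the remainder at sufficiently high order controls each derivative of the remainder. For the ideal gas, the average in Eq. (2) equals $\partial e/\partial b_j^*$ by the Hellmann–Feynman theorem.

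For the interacting gas, put the atoms in distinct cells. Give each the cell ground state, smoothly cut off in a small fixed neighborhood of the minimum. Different minima are at least $\pi-2\arcsin(P/2)$ apart, so this trial state has no interaction energy. Its energy per atom is $e+O(\epsilon^\infty)$.

Let $\varrho$ be the normalized one-body density matrix of the true ground state. Since $w\ge0$, we get $\mathrm{tr}\,\varrho h\le e+O(\epsilon^\infty)$. Neumann bracketing gives

$$h\ge e+c\epsilon(1-\Pi),$$

where $\Pi$ projects onto the ground states of the individual cells. Therefore $\mathrm{tr}\,\varrho(1-\Pi)=O(\epsilon^\infty)$.

For any bounded function $O(\mathbf s)$ we have $\Pi O\Pi=\langle O\rangle_{\rm ideal}\Pi$. The Cauchy–Schwarz inequality then gives

$$|\mathrm{tr}\,\varrho O-\langle O\rangle_{\rm ideal}|\le4\|O\|\,[\mathrm{tr}\,\varrho(1-\Pi)]^{1/2}=O(\epsilon^\infty). \tag{A1}$$

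The constants do not depend on $N$, $L$ or the strength of $w$.

### B. Steady states of the limiting flow

Let $G$ be a real symmetric matrix acting on $(\mathrm{Re}\,z,\mathrm{Im}\,z)$. The equation $i\dot z=-(\delta+i\gamma)z-Gz$ has trace $-2\gamma$ and determinant

$$\gamma^2+\det(\delta+G). \tag{B1}$$

It is stable exactly when this determinant is positive.

**Dark cavity.** If cavity $j$ is dark, Eq. (5) linearizes to $i\dot z=-\zeta_jz-\mathcal E\,\mathrm{Re}(\mathcal E^*z)$. The determinant is $|\zeta_j|^2+\delta_j|\mathcal E|^2$, which is positive exactly when $|\mathcal E|^2<I_j$.

**Lit cavity.** If only one cavity is lit, we drop its index. Then $b=\sigma P/(\zeta-\rho^2)$, and Eq. (6) reads $|\zeta-\rho^2|^2=|\delta|P^2$. This has one positive solution $\rho^2$ if $P^2>I$, and none otherwise. It also gives $|b|^2=\rho^2/|\delta|$.

Set $Z=P+2b\sigma=P(\zeta+\rho^2)/(\zeta-\rho^2)$. The linearized equation is

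$$i\dot z=-(\zeta-\rho^2)z-\frac{Z\,\mathrm{Re}(Z^*z)}{1+|b|^2}.$$

Its determinant is $|\zeta-\rho^2|^2-|\zeta+\rho^2|^2=4|\delta|\rho^2>0$.

Under the hypotheses of Result 3(a), all steady states at $\epsilon=0$ are thus hyperbolic, with the stated stability. They persist uniquely for small $\epsilon$, and compactness excludes any others. The symmetries $b_j\to-b_j$ keep dark cavities dark. This proves Result 3(a).

**The degenerate case.** Now let $I_1=I_2=I<P^2$, so that $1/\zeta_j=-(1+i\tau_j)/I$. Put

$$y_j=\sigma_j^2,\qquad U=I+y_1+y_2,\qquad Y=\tau_1y_1+\tau_2y_2 .$$

Steady states have $\mathcal E=PI/(U+iY)$, and the nonzero ones satisfy

$$U^2+Y^2=P^2I. \tag{B2}$$

The left side increases strictly with $\rho$, so Eq. (B2) defines a smooth closed curve. Linearizing Eq. (6) shows that the kernel of the Jacobian is exactly the tangent to this curve.

With $\mathbf l=(-\sigma_2,\sigma_1)$, define

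$$\ell(\mathbf z)=\mathrm{Im}\sum_jl_j\mathcal E^*z_j/\zeta_j. \tag{B3}$$

This is a left null vector. To see it, write the linearized equations as

$$i\dot z_j=\mathcal E\,d\sigma_j+\sigma_j\,d\mathcal E-\zeta_jz_j,\qquad d\sigma_j=-\mathrm{Re}(\mathcal E^*z_j+b_j^*\,d\mathcal E).$$

Using $I\,\mathrm{Re}(1/\zeta_j)=-1$, we find $\ell(\dot{\mathbf z})=(2/I)\,\mathrm{Re}(\mathcal E^*d\mathcal E)\,\mathbf l\cdot\boldsymbol\sigma=0$.

Next we evaluate $\ell$ on the tangent. Put $Q=U\rho^2+Y^2$ and $\nu=2\sigma_1\sigma_2\rho^2/Q$. On both curves (7), differentiating Eq. (B2) gives

$$\partial_\theta y_1=-\nu(U+\tau_2Y),\qquad \partial_\theta y_2=\nu(U+\tau_1Y),\qquad \partial_\theta\mathcal E=i\nu(\tau_1-\tau_2)\mathcal E .$$

Inserting $b_j=\sigma_j\mathcal E/\zeta_j$ into Eq. (B3) yields

$$M\equiv\ell(\partial_\theta\mathbf b)=\frac{2\rho^2}{IQ}\Big[\tau_1y_2(U+\tau_2Y)+\tau_2y_1(U+\tau_1Y)+y_1y_2(\tau_1-\tau_2)^2(\tau_1+\tau_2)\Big]. \tag{B4}$$

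Since $M>0$, the zero eigenvalue is algebraically simple everywhere on the curve.

The Jacobian is $-\gamma$ plus a real Hamiltonian matrix. Its characteristic polynomial on the curve is therefore

$$\lambda(\lambda+2\gamma)\,[\lambda(\lambda+2\gamma)+C(\theta)].$$

Simplicity of the zero eigenvalue gives $C\ne0$, and the lit-cavity calculation gives $C(0)=4|\delta_1|\rho^2>0$. Hence $C>0$ throughout, and the curve is normally attracting.

### C. Selection by zero-point motion

A compact normally attracting invariant curve persists under a smooth $O(\epsilon)$ perturbation. The perturbed curve is attracting, locally unique, and $O(\epsilon)$ close in any fixed $C^r$ norm [17].

Let $\delta_j^0$ be the detunings at the reference point on the curves (7). To first order, the perturbation of $\dot b_j$ is $-i\,\partial e'/\partial b_j^*$, with

$$e'=\epsilon\Phi-\sum_j(\delta_j-\delta_j^0)|b_j|^2 .$$

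Applying $\ell$ removes the linear part of the unperturbed flow and leaves

$$M\dot\theta=-\tfrac12\partial_{\mathbf v}e'+O(\epsilon^2),\qquad v_j=l_j\mathcal E/\zeta_j^*, \tag{C1}$$

where $\partial_{\mathbf v}$ is the derivative in $\mathbf b$ along $\mathbf v$. For the ideal gas the error estimate holds in $C^1$. For the interacting gas, Eq. (A1) adds a term $O(\epsilon^\infty)$ to the flow.

Substitution into the last two relations of Eq. (5) verifies that $\partial_{\mathbf v}\boldsymbol\sigma=\mathbf l$ and $\partial_{\mathbf v}\mathcal E=0$. With $c_{jk}=(1-\tau_j\tau_k)/I$, we also have

$$A_{jk}=\delta_{jk}+\frac{1+\tau_j\tau_k}{I}\sigma_j\sigma_k,\qquad \partial_{\mathbf v}A_{jk}=c_{jk}(l_j\sigma_k+\sigma_jl_k). \tag{C2}$$

Because $dI_j/d\delta_j=-Ic_{jj}$, the detuning term in Eq. (C1) equals $-\sigma_1\sigma_2(I_2-I_1)/I$ up to $O(\epsilon^2)$.

For the zero-point term, write $\partial_{\mathbf v}T=2\sigma_1\sigma_2T_1$ and $\partial_{\mathbf v}D=2\sigma_1\sigma_2D_1$. This gives Eq. (10), with

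$$\begin{aligned}
\Lambda&=\frac{T_1+D_1/\sqrt D}{2\Phi},\\
T_1&=A_{11}-A_{22}-(1-y_1)c_{11}+(1-y_2)c_{22},\\
D_1&=(y_1-y_2)\det A\\
&\quad+(1-y_1)(1-y_2)\Big[c_{22}A_{11}-c_{11}A_{22}-(y_1-y_2)c_{12}\frac{1+\tau_1\tau_2}{I}\Big].
\end{aligned}\tag{C3}$$

Equation (10) shows that the cavity-1 state is stable for $\xi+\Lambda(0)>0$, and the cavity-2 state for $\xi+\Lambda(\pi/2)<0$.

**The diagonal.** Here all $c_{jk}$ coincide, and the square bracket in $D_1$ vanishes. We find $T_1=2(y_1-y_2)/I$, $\det A=1+\rho^2/|\delta|$ and $M=2\tau\rho^2/I$. Thus

$$\Lambda=\frac{\rho^2\cos2\theta}{2\Phi}\left[\frac2I+\frac{1+\rho^2/|\delta|}{\sqrt D}\right]. \tag{C4}$$

Setting $\xi=0$ gives Eq. (8). The zeros of $\sin4\theta$ are simple and are fixed in place by the lattice symmetries. Together with Appendix B, this proves Result 1.

Both $T$ and $D$ increase with $\sin^22\theta$. Equation (C4) therefore gives $\Lambda'<0$ on $(0,\pi/2)$, with $\Lambda(\pi/2)=-\Lambda(0)$. So $\xi+\Lambda$ has at most one interior zero, and that zero is repelling. This proves Result 3(c).

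**The hyperbola.** Here $\tau_1\tau_2=1$, so $c_{12}=0$. At $\theta=0$ we have $\Phi=1+\sqrt D$, and Eq. (C3) reduces to

$$2\Lambda(0)=\mu_1-1+c_{22}-c_{11}/\mu_1 .$$

Exchanging the cavities gives

$$-2\Lambda(\pi/2)=\mu_2-1+c_{11}-c_{22}/\mu_2 .$$

These two relations yield Eq. (11). In the strip with $S>0$, the flow (10) points into the interval $(0,\pi/2)$ near both ends. This proves Result 3(d).

**Atomic inertia.** For the ideal gas, linearize the coupled Schrödinger and cavity equations, and look for solutions growing as $e^{\lambda t}$ with $\lambda\ge0$. The eigenfunctions of $h$ are real. The only change in the Jacobian is therefore that each energy denominator $1/\omega$ becomes $\omega/(\omega^2+\lambda^2)$, in common units.

The characteristic determinant is continuous in $\lambda$ and positive for large $\lambda$. At $\lambda=0$ it is the determinant of the Jacobian of Eq. (2). At a symmetric state this is negative, since one eigenvalue is positive and three have negative real parts. A root $\lambda>0$ therefore exists, whatever the ratio of the atomic and cavity time scales.

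### D. Arbitrary lattice depth

In recoil units, set $p=\sqrt{V_p}/2$ and $\beta_j=\sqrt{U_0}\,\alpha_j$. Then

$$h=-\nabla^2+V_0|\mathbf s|^2+|p+\boldsymbol\beta\cdot\mathbf s|^2,\qquad i\dot\beta_j=\partial e/\partial\beta_j^*-\zeta_j\beta_j .$$

**Proof of Result 2.** Put $n_j=|\beta_j|^2$, $u_j=2p\,\mathrm{Re}\,\beta_j$ and $q=\mathrm{Re}(\beta_1^*\beta_2)$. Up to a constant, the optical potential is $\sum_j(u_js_j+n_js_j^2)+2qs_1s_2$. Only the last term is not separable. Rayleigh–Schrödinger theory gives

$$e=\text{const}+\sum_j(Bn_j-\chi u_j^2)+e_4+O(\beta^6),$$

$$e_4=\sum_j(-a_0n_j^2+a_1n_ju_j^2+a_2u_j^4)+8\chi^2qu_1u_2-4\chi_2q^2. \tag{D1}$$

The last two terms are the first and second orders in $q$. The first of them follows from $\langle s_j\rangle\simeq-2\chi u_j$.

At $V_p=V_c$ the linear problem has null vectors $\beta_j=r_je^{i\varphi}$ with $r_j$ real, and left null vectors $\mathrm{Im}(e^{i\varphi}\beta_j)$. Its other eigenvalues equal $-2\gamma$.

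Projecting onto the center manifold requires the derivative of $e_4$ along $d\beta_j=e^{-i\varphi}$. For $k\ne j$, this variation has

$$dn_j=2r_j\cos2\varphi,\qquad du_j=2p\cos\varphi,\qquad dq=r_k\cos2\varphi .$$

To leading order we obtain

$$\sin2\varphi\;\dot r_j=(V_p-V_c)\chi\cos^2\!\varphi\;r_j-2r_j(g_sr_j^2+g_cr_k^2), \tag{D2}$$

with the coefficients (9). The transverse growth rate is proportional to $g_s-g_c$ at a single-cavity fixed point, and to $g_c-g_s$ at a symmetric one. The radial directions are stable for $g_s>0$ and $g_s+g_c>0$, respectively. Result 2 follows.

**Values at $V_0=5$.** The Fourier coefficients obey three-term recurrences, which we solved by hand. The ground-state energy is $1.81877$, and up to a common normalization

$$\begin{aligned}
\psi&\simeq1+0.54498\cos2x+0.04094\cos4x+0.00140\cos6x,\\
F&\simeq0.27462\sin x+0.06198\sin3x+0.00379\sin5x+0.00011\sin7x,\\
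RF_1&\simeq-0.08456\cos2x-0.01399\cos4x-0.00075\cos6x,\\
RF_2&\simeq-0.03485\cos2x-0.00460\cos4x-0.00021\cos6x .
\end{aligned}$$

The last two are given modulo multiples of $\psi$, which drop out of the $a_i$. The mean of $\psi^2$ is $1.14934$. These series give

$$B=0.2581,\quad \chi=0.09374,\quad a_0=0.0147,\quad a_1=0.0248,\quad a_2=0.00078 .$$

For $\delta=0$ and $\gamma=4/15$ we get $V_c=5.69$, $\cos^4\varphi=0.234$ and $\cos2\varphi=-0.033$. Since $\chi_2>0$, the values quoted in Sec. III A follow.

**Proof of Result 4.** For $\beta_2=0$ the problem separates. Let $|n\rangle$ be the real eigenstates of the $x$ motion, with excitation energies $\Omega_n\ge0$, and let $E(x)=p+\beta_1\sin x$. A small field $\beta_2=z$ changes the energy by $B|z|^2-z^TGz$, where

$$z^TGz=4\sum_{n\ge0}\sum_m\frac{W_m\,\langle n|\mathrm{Re}(z^*E)|0\rangle^2}{\Omega_n+\omega_m}. \tag{D3}$$

By Eq. (B1), cavity 2 grows exactly when

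$$(\tilde\delta_2+G_+)(-\tilde\delta_2-G_-)>\gamma^2,\qquad \tilde\delta_2=\delta_2-B. \tag{D4}$$

This gives Eq. (13). In the normal state, $G_+=V_p\chi$ and $G_-=0$.

In the lit state $G\ge0$. Dropping $\Omega_n$ from the denominators gives $\mathrm{tr}\,G\le4\chi\langle|E|^2\rangle$. Multiplying the steady-state equation $\zeta_1\beta_1=\langle s_1E\rangle$ by $\beta_1^*$ and taking the real part gives

$$\langle|E|^2\rangle=p^2+|\beta_1|^2\big(2\delta_1-\langle s_1^2\rangle\big).$$

For $\delta_1\le0$ this is less than $p^2$, so $0\le G_-\le G_+<V_p\chi$. Wherever the left side of Eq. (D4) is positive, it is then strictly smaller than its normal-state value. This proves Result 4.
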